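\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A sharp universal lower bound for the real zeros of random\\ trigonometric polynomials with stationary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random trigonometric polynomials
\[
f_n(t):=\sum_{1\le k\le n} a_k\cos(kt)+b_k\sin(kt),
\]
where $(a_k,b_k)$ is an arbitrary stationary sequence, almost surely not identically zero, with a finite moment of some order $q>0$. No Gaussian, mixing or spectral assumption is made. We prove that the expected number of real zeros in any interval $I$ is of order $n$ for all degrees outside a set of arbitrarily small logarithmic density, and that
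\[
\liminf_{n\to+\infty}\ \frac{\log n}{n\log\log n}\ \E[N_n(I)]\ \ge\ \kappa>0 .
\]
The constants depend on the law of the coefficients only through $q$. The order $n\log\log n/\log n$ is optimal: it is attained, along a sequence of degrees, by a cosine polynomial with ergodic coefficients in $[1,2]$.
\end{abstract}

\section{Introduction}

How many real zeros a random function has, and how much this number depends on its law, are questions that go back to Littlewood and Offord \cite{LO} and to Kac \cite{Kac}. For trigonometric polynomials of degree $n$ with independent standard Gaussian coefficients, Dunnage \cite{Dun} found that a period contains on average about $2n/\sqrt3$ zeros. The same holds for all centered i.i.d.\ coefficients with finite variance \cite{Fla}. In the domain of attraction of a symmetric stable law the constant changes, but the growth is still linear \cite{AMPP}.

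\bigskip
After the examples treated by Sambandham \cite{Sam}, a general result for dependent coefficients was obtained by Angst, Dalmao and Poly \cite{ADP}. They recovered the constant $2/\sqrt3$ for stationary Gaussian sequences whose spectral density is continuous on $]0,2\pi[$ and bounded from below. Angst, Pautrel and Poly \cite{APP} weakened this to a log-integrability condition, and found larger constants when the density vanishes on a set of positive measure. Purely atomic spectra also give larger constants \cite{Pau,Pir2}. Outside the Gaussian setting, Angst, Nguyen and Poly \cite{ANP} obtained $2/\sqrt 3$ for $m$-dependent coefficients and for functionals of rapidly decorrelating Gaussian sequences, again with a positive spectral density. Thus the growth is linear in all these cases, but the proofs need either a Gaussian structure or a central limit theorem.

This leads one to ask how far dependence can reduce the number of real zeros. For Gaussian coefficients the question concerns a constant, and is the subject of a conjecture of Pirhadi \cite{Pir}, see also \cite{APP}. For general coefficients the order of magnitude itself is at stake. Indeed, contrary to what Littlewood expected, a sum of $n$ distinct cosines can have only $O((n\log n)^{2/3})$ zeros \cite{BEFL,JS,Kon}, and the lower bounds of \cite{Sah,Bed} for such sums are iterated logarithms.

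\bigskip
In this article we determine what stationarity alone implies. Let $N_n(I)$ be the number of sign changes of $f_n$ in an interval $I$. We assume only that the coefficients are stationary, are not all zero, and have a moment of some order $q>0$. Theorem \ref{thm.all} below states that
\begin{equation}\label{eq.main1}
\E[N_n(I)]\ \ge\ \big(\kappa-o(1)\big)\,\frac{n\log\log n}{\log n}.
\end{equation}
Theorem \ref{thm.most} states that the growth is linear for most degrees: for every $\beta>0$,
\begin{equation}\label{eq.main2}
\E[N_n(I)]\ \ge\ \kappa_\beta\, n\qquad\text{outside a set of $n$ of upper logarithmic density at most $\beta$.}
\end{equation}
The positive constants $\kappa$ and $\kappa_\beta$ depend on $q$ and $|I|$, but not on the law. Finally, Theorem \ref{thm.sharp} shows that exceptional degrees do occur, and that \eqref{eq.main1} is optimal up to the value of $\kappa$, even for bounded ergodic coefficients. We do not address the best values of the constants.

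In this generality there is no Kac--Rice formula, no limit theorem and no anti-concentration estimate. We argue instead as follows. If the real part of a polynomial has few sign changes, then near a typical point it is essentially a function with positive real part times a slowly varying factor. We apply this to all the shifts of the coefficients. It forces the Fourier sum of a block of coefficients to shrink by a large factor at most of the steps that move the block by $n$, with no rebound at the other steps, until the sum becomes bounded. A sum of polynomial size cannot do so for more than about $\log n/\log\log n$ steps. The bounded case is a coboundary situation, where the zeros can be found directly.

Several tools are borrowed. Localization at a uniform random point was used for this problem by Angst and Poly \cite{AP}. Multiplying by a polynomial with the same sign changes is standard in Littlewood's problem \cite{Sah,Bed}, and the resulting factorization is a local analogue of that of generalized Nevanlinna functions \cite{DLLS}. We also use a weak type inequality from Nazarov \cite{Naz}, an argument of Ingham \cite{Ing}, a variant of the coboundary criterion of Moore and Schmidt \cite{MS}, and an addition theorem of S\'ark\"ozy \cite{Sar}.

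\bigskip
The article is organized as follows. Section 2 sets out the model. Section 3 describes a polynomial with few sign changes near a typical point, and Section 4 uses this description to compare distant blocks of coefficients. Section 5 treats the case of bounded partial sums. The lower bounds are proved in Section 6, and the extremal example is built in Section 7.

\section{The model and the hypotheses}

Let $(a_k,b_k)_{k\in\Z}$ be a strictly stationary sequence in $\R^2$, and set $c_k:=a_k-ib_k$, so that $f_n(t)=\Re\sum_{k=1}^n c_ke^{ikt}$. Our only hypothesis is that, for some $q\in\,]0,1]$,
\begin{equation}\label{eq.hyp}
\E|c_0|^q<+\infty\qquad\text{and}\qquad \Pp(c_k=0\ \text{for all}\ k)=0 .
\end{equation}
The sequence need not be centered or ergodic, and $(a_k)$ and $(b_k)$ may depend on each other in any way. For instance, $b_k=0$ gives cosine polynomials. The hypothesis covers the model of \cite{ADP} with any spectral measure, and stationary stable processes. It also covers random shifts of the Thue--Morse, Rudin--Shapiro or Sturmian sequences, for which the expectation is an average over the windows of length $n$ of one deterministic sequence. Multiplying the coefficients by a constant, we may assume that $\E|c_0|^q=1$.

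We fix an interval $I=\,]t_0-\varrho,t_0+\varrho[$ of length at most $2\pi$. The number $N_n(I)$ counts the zeros of odd multiplicity of $f_n$ in $I$, and is $0$ if $f_n\equiv0$. We set
\[
\delta_n:=\frac{\E[N_n(I)]+\log n}{n}.
\]
The letter $C$ denotes constants that depend at most on $q$ and $|I|$.

Let $U$ be uniform on $I_0:=[t_0-\varrho/8,t_0+\varrho/8]$ and independent of the coefficients, and let $Z:=e^{iU}$. We work on the space $\Omega=I_0\times\C^{\Z}$ of pairs $\omega=(U,c)$. The shift $\tau$, which fixes $U$ and replaces $c_k$ by $c_{k+1}$, preserves $\Pp$. We write
\[
S_{j,l}(w):=\sum_{k=1}^{l}c_{j+k}w^k,\qquad P_j:=S_{j,n}.
\]
Splitting $S_{j,n+l}$ in two ways gives the identity
\begin{equation}\label{eq.id}
P_j(w)-w^lP_{j+l}(w)=S_{j,l}(w)-w^nS_{j+n,l}(w).
\end{equation}

\section{Local structure near a typical point}

We say that a point $z$ is \emph{$\lambda$-regular} for a polynomial $F$ if
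\[
|F(w)|\le|F(z)|\exp\big(\lambda|w-z|+\lambda^2|w-z|^2\big)\qquad\text{for all } w\in\C .
\]
By the Schwarz lemma, this implies
\begin{equation}\label{eq.reg}
|F(w)-F(z)|\le 9\lambda|w-z|\,|F(z)|\qquad\text{when }\lambda|w-z|\le1 .
\end{equation}

\begin{lem}\label{lem.reg}
Let $F$ have degree at most $d$. On the real line, or on a circle centered at $0$ with radius in $[1/2,1]$, the points that are not $\lambda$-regular for $F$ form a set of length at most $Cd/\lambda$.
\end{lem}

\begin{proof}
We may assume $F\not\equiv0$. On the line and on the circle, the set $\{|F'/F|>\lambda\}$ has length at most $Cd/\lambda$, see \cite[\S1.2]{Naz}. The same bound holds for the set of points within distance $1/\lambda$ of a root $\zeta$ of $F$. On the remaining points, the integral of $\sum_\zeta|z-\zeta|^{-2}$ is at most $Cd\lambda$, so this sum exceeds $\lambda^2$ on a set of length at most $Cd/\lambda$. At any other point $z$, apply the inequality $|1+x|\le\exp(\Re x+|x|^2/2)$ to each factor of $F(w)/F(z)=\prod_\zeta\big(1+\frac{w-z}{z-\zeta}\big)$.
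\end{proof}

The next lemma is where the number of sign changes enters.

\begin{lem}\label{lem.fact}
Let $F$ be an entire function with $|F|\le e^L$ on the upper half-plane, where $L\ge1$. Suppose that $\Re F$ is not identically zero on $\R$ and has $N$ sign changes in $]-1,1[$. Let $0<y\le1/20$ and $0<\theta\le1$. Then for all $x\in[-1/8,1/8]$ outside a set of length $C(N+L)y/\theta$, the point $z=x+iy$ satisfies
\[
\sup_{|\zeta-z|\le y/2}|F(\zeta)-F(z)|\le 2|\Re F(z)|+\theta|F(z)|+Ce^{-L}/y .
\]
\end{lem}

\begin{proof}
Let $T(\zeta)=\pm\prod(\zeta-x_j)$ be the polynomial whose roots are the $N$ sign changes, with the sign chosen so that $T\Re F\ge0$ on $]-1,1[$. Let $v\in[-\pi/2,\pi/2]$ be the argument of $TF$ on this interval, and set $v=0$ on the rest of the line. Let $H$ be the zero-free holomorphic function on the upper half-plane such that $|H(i)|=1$ and $\arg H$ is the Poisson integral of $v$. Both $H$ and $1/H$ have positive real part, so $|H(\zeta)|^{\pm1}\le C/\Im\zeta$ for $|\zeta|<1$.

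Away from the finitely many zeros of $TF$ in $]-1,1[$, the function $v$ is real analytic, so $R:=F/H$ has continuous real boundary values there. By reflection, $R$ is holomorphic in the unit disc minus these zeros, and $|R(\zeta)|\le Ce^L/|\Im\zeta|$. Near such a zero $x_0$, we have $|TR|=O(|\zeta-x_0|/|\Im\zeta|)$. Now the mean of $-\log|\Im\zeta|$ over any circle of radius $r$ is at most $\log(2/r)$. Averaging the subharmonic function $\log|TR|$ over the circle of center $\zeta$ and radius $|\zeta-x_0|/2$ therefore shows that $TR$ is bounded near $x_0$. Hence $TR$ is holomorphic in the unit disc.

Choose $\varepsilon=\pm e^{-L}$ such that $|R(i/8)+\varepsilon|\ge e^{-L}$, and set $R_1:=R+\varepsilon$ and $\Phi:=TR_1$. Then $|\Phi(i/8)|\ge8^{-N}e^{-L}$, and the same averaging gives $|\Phi|\le C2^Ne^L$ for $|\zeta|\le9/10$. Let $\Phi_1$ be the monic polynomial whose roots are the zeros of $\Phi$ in $|\zeta|\le 1/2$, and write $\Phi=\Phi_1e^g$ there. By Jensen's formula, $\deg\Phi_1\le C(N+L)$. By the maximum principle $\Re g\le C(N+L)$, while $\Re g(i/8)\ge-C(N+L)$. The Borel--Carath\'eodory inequality then gives $|g'|\le C(N+L)$ for $|\zeta|\le1/4$.

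We may assume that $(N+L)y/\theta$ is smaller than any given absolute constant, since otherwise there is nothing to prove. By Lemma \ref{lem.reg}, outside a set of the announced length, $x$ is $\theta/(1000y)$-regular for $\Phi_1$ and $T$. For such $x$, the formula $R_1=\Phi_1e^g/T$ and \eqref{eq.reg} give
\[
|R_1(\zeta)/R_1(x)-1|\le\theta/7\qquad\text{for }|\zeta-x|\le2y,
\]
and $R_1(x)$ is real. Since $\Re H>0$ on the disc $|\zeta-z|<y$, Carath\'eodory's inequality gives $|H(\zeta)-H(z)|\le2\Re H(z)$ for $|\zeta-z|\le y/2$. On this smaller disc, $F_0:=R_1H$ thus satisfies
\begin{align*}
|F_0(\zeta)-F_0(z)|&\le|R_1(x)|\Big(2\Re H(z)+\tfrac{4\theta}{7}|H(z)|\Big)\\
&\le2|\Re F_0(z)|+\tfrac{6\theta}{7}|R_1(x)H(z)|\ \le\ 2|\Re F_0(z)|+\theta|F_0(z)| .
\end{align*}
It remains to note that $|F-F_0|=|\varepsilon H|\le Ce^{-L}/y$ there.
\end{proof}

Let $s\ge10$ be a parameter, and let $n$ be large in terms of $s$. We move the random point slightly inside the unit disc by setting $W:=e^{-s/n}Z$, and for a polynomial $F$ we write
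\[
\widetilde F(u):=F(We^{iu/n}),\qquad u\in\C,\ |u|\le s/2 .
\]
We say that an index $j$ is \emph{$\theta$-tame} if
\begin{equation}\label{eq.tame}
\sup_{|u|\le s/2}|\widetilde P_j(u)-P_j(W)|\le2|\Re P_j(W)|+\theta|P_j(W)|+1/n .
\end{equation}
This is trivially true if $P_j\equiv0$. Otherwise, apply Lemma \ref{lem.fact} to $F(\zeta)=P_j(e^{i(t_0+\varrho\zeta)})$, with $y=s/(n\varrho)$ and $e^L=n^3+\sum_{k=1}^n|c_{j+k}|$. Since $\E L\le C\log n$, we obtain
\begin{equation}\label{eq.ptame}
\Pp(j\text{ is not $\theta$-tame})\le Cs\,\delta_n/\theta .
\end{equation}

The last lemma of this section says that slowly varying terms with distinct frequencies cannot cancel. It is important that the constants do not depend on the number of terms.

\begin{lem}\label{lem.ingham}
There is an absolute constant $C_0\ge1$ with the following property. Let $(\lambda_\nu)$ be finitely many real numbers at mutual distances at least $\varepsilon$, and let $s\ge C_0/\varepsilon$. If the functions $g_\nu$ are holomorphic and satisfy $|g_\nu|\le5|g_\nu(0)|$ on $|u|\le s/2$, then
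\[
\max_\nu|g_\nu(0)|\le2\sup_{-s/2\le u\le s/2}\Big|\sum_\nu g_\nu(u)e^{i\lambda_\nu u}\Big| .
\]
\end{lem}

\begin{proof}
Normalize so that the maximum is $1$ and is attained at $\nu_0$. Let $\chi$ be a fixed smooth probability density supported in $[-1/120,1/120]$, and integrate the sum against $s^{-1}\chi(u/s)e^{-i\lambda_{\nu_0}u}$. By the Schwarz lemma, the term $\nu_0$ contributes at least $9/10$ in modulus. By Cauchy's estimates and two integrations by parts, any other term contributes at most $C(s|\lambda_\nu-\lambda_{\nu_0}|)^{-2}$. These bounds add up to at most $C(s\varepsilon)^{-2}$, which is less than $2/5$ if $C_0$ is large.
\end{proof}

\section{Comparison of distant blocks of coefficients}

In this section we fix $\eta\in\,]0,1/10]$ and take $s:=C_0/\eta^2$. The constants $C$ do not depend on $\eta$. Let $\ell$ be an integer with $\eta^2n\le\ell\le\eta n$, and set
\[
Q_j:=S_{j,\ell},\qquad p_k:=\max\big(|P_{kn}(W)|,|P_{kn+\ell}(W)|\big),\qquad X_k:=1+\sup_{-s/2\le u\le s/2}|\widetilde Q_{kn}(u)| .
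\]
The sequence $(p_k,X_k)$ is stationary. We first prove a maximum principle for it.

\begin{lem}\label{lem.max}
Let $m\le n/10$, and suppose that the indices $kn$ and $kn+\ell$ are $1$-tame for $0\le k<m$. Then
\[
p_{k-1}\le2\big(e^{s(k-j)}X_j+X_k\big)\qquad\text{for all }0\le j<k\le m .
\]
\end{lem}

\begin{proof}
We may assume $p_{k-1}\ge1/n$. The identity \eqref{eq.id} telescopes to
\[
\sum_{h=j}^{k-1}\big(w^{hn}P_{hn}(w)-w^{hn+\ell}P_{hn+\ell}(w)\big)=w^{jn}Q_{jn}(w)-w^{kn}Q_{kn}(w).
\]
Take $w=We^{iu/n}$ with $u$ real. By \eqref{eq.tame}, each polynomial $P$ on the left satisfies $|\widetilde P|\le5\max(|P(W)|,1/n)$ on $|u|\le s/2$. The terms with $|P(W)|<1/n$ contribute at most $10me^{-sj}/n\le e^{-sj}$ in total. The sum of the other terms is therefore bounded by $e^{-sj}X_j+e^{-sk}X_k$. Their frequencies in $u$, namely $h$ and $h+\ell/n$, are $\eta^2$-separated, and one of these terms has modulus at least $e^{-sk}p_{k-1}$ at $u=0$. Lemma \ref{lem.ingham} gives the result.
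\end{proof}

We now show that when sign changes are rare, a block is usually much smaller than the polynomials that precede it.

\begin{lem}\label{lem.step}
There is a constant $\Gamma\ge1$, depending only on $\eta$, $q$ and $|I|$, such that if $0<\theta\le\eta$ and $\delta_n\le\theta^5/\Gamma$, then
\[
\Pp\Big(X_1\le\Gamma\big(\theta p_0+\theta^{-4/q}\big)\Big)\ge1-C\eta .
\]
\end{lem}

\begin{proof}
Set $M:=\theta^{-4/q}$ and $L:=\lfloor49\,\theta^{-3}\rfloor$. Since $1/n\le\delta_n$, taking $\Gamma$ large ensures that $sL/n\le\theta$. Let $D:=w\,d/dw$, and consider the polynomials of degree at most $\ell$
\[
A:=D(D-\ell)Q_0,\qquad B:=(D+n)(D+n-\ell)Q_n .
\]
Outside an event of probability $C\eta$, the following properties hold.
\begin{enumerate}
\item[(a)] $|\arg Z^k|\ge\theta^2$ for $1\le k\le7/\theta$.
\item[(b)] The index $j+l$ is $\theta$-tame for $j\in\{0,\ell\}$ and $0\le l\le L$.
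\item[(c)] $\sum_{l=1}^L\big(|c_{j+l}|+|c_{j+n+l}|\big)\le M$ for $j\in\{0,\ell\}$.
\item[(d)] $W$ is $(n/1000)$-regular for $A$, $B$ and $Q_n$.
\end{enumerate}
Indeed, they fail with probabilities at most $C\theta$, $CLs\delta_n/\theta\le Cs\theta/\Gamma$, $4L/M^q\le C\theta$ and $C\ell/n$ respectively, by a union bound, \eqref{eq.ptame}, Markov's inequality and Lemma \ref{lem.reg}.

We first use short shifts to rotate $P_j(W)$ close to the imaginary axis, for $j\in\{0,\ell\}$. By the pigeonhole principle, $|\arg Z^k|\le\theta$ for some $1\le k\le7/\theta$. By (a), the first $7/\theta^2$ powers of $Z^k$ go around the circle, with steps at most $\theta$. Hence there is $l\le L$ such that $|\Re(Z^{-l}P_j(W))|\le\theta|P_j(W)|$. By \eqref{eq.id} and (c), we have $|P_j(w)-w^lP_{j+l}(w)|\le M$ in the unit disc. As $|W|^l\ge1/2$, it follows that
\[
|P_{j+l}(W)|\le2(p_0+M),\qquad|\Re P_{j+l}(W)|\le2(\theta p_0+M).
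\]
By (b), $\widetilde P_{j+l}$ therefore oscillates by at most $C(\theta p_0+M)$ on $|u|\le s/2$. Since $|e^{iul/n}-1|\le\theta$ on this disc, we may return to $P_j$ and get
\begin{equation}\label{eq.flat}
\sup_{|u|\le s/2}|\widetilde P_j(u)-P_j(W)|\le C(\theta p_0+M),\qquad j\in\{0,\ell\}.
\end{equation}

Now apply $D(D-\ell)$ to the identity $P_0-w^\ell P_\ell=Q_0-w^nQ_n$. This operator annihilates $1$ and $w^\ell$, and it turns the right-hand side into $A-w^nB$. In the variable $u$ we have $D=-in\,d/du$, so \eqref{eq.flat} and Cauchy's estimates give
\[
|A(w)-w^nB(w)|\le Cn^2(\theta p_0+M)\qquad\text{for }w=We^{iu/n},\ -\pi\le u\le\pi .
\]
On this arc, by (d) and \eqref{eq.reg}, $A$ and $B$ are constant up to a relative error $1/10$, while $w^n$ makes a full turn. At a point where $A(W)$ and $-w^nB(W)$ have the same argument, the left-hand side is at least $\frac9{10}e^{-s}|B(W)|$. Hence $|B(W)|\le Ce^sn^2(\theta p_0+M)$.

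Finally, (d), \eqref{eq.reg} and Cauchy's estimates give $|D^kQ_n(W)|\le n^k|Q_n(W)|/20$ for $k=1,2$. Since $B=n(n-\ell)Q_n+(2n-\ell)DQ_n+D^2Q_n$, we get $|B(W)|\ge n^2|Q_n(W)|/2$. By (d) again, $X_1\le1+e^{s+s^2}|Q_n(W)|$, and the lemma follows.
\end{proof}

For the proof of \eqref{eq.main2} we need a version of these estimates on the unit circle. Define $(Y_j)_{j\in\Z}$ by $Y_0=0$ and $Y_j-Y_{j-1}=c_jZ^j$, and set $\Delta(j,k):=|Y_j-Y_k|$. Thus $\Delta(j,j+l)=|S_{j,l}(Z)|$.

\begin{lem}\label{lem.pair}
Let $0<\vartheta<1$. There are $M\ge1$ and $\delta>0$, depending only on $\eta,\vartheta,q,|I|$, with the following property. If $\delta_n\le\delta$ and if $|j-k|$, $|j-j_1|$, $|k-k_1|$ all lie in $[\eta^2n,\eta n]$, then with probability at least $1-C\eta$,
\[
\Delta(j+n,k+n)\le\vartheta\max\big(\Delta(j,j_1),\Delta(k,k_1)\big)+M .
\]
\end{lem}

\begin{proof}
Take $\ell=|j-k|$ and, by stationarity, $\min(j,k)=0$. Then $p_0=\max(|P_j(W)|,|P_k(W)|)$. With probability at least $1-C\eta$, both $Z$ and $W$ are $n$-regular for $Q_0$ and $Q_n$. In that case
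\[
X_0\le\Gamma'\big(1+\Delta(j,k)\big),\qquad\Delta(j+n,k+n)\le\Gamma'X_1,
\]
where $\Gamma'$ depends only on $s$. Let $\theta\le\min(\eta,1/(4\Gamma))$ and take $\delta$ small enough in terms of $\theta$ and $\eta$. Lemma \ref{lem.step}, together with Lemma \ref{lem.max} for $m=1$ and \eqref{eq.ptame}, gives with probability at least $1-C\eta$
\[
\Delta(j+n,k+n)\le\Gamma\Gamma'\big(\theta p_0+\theta^{-4/q}\big),\qquad p_0\le4e^s\Gamma'\big(1+\Delta(j,k)\big)+4\Gamma\theta^{-4/q}.
\]
Use the first inequality for the pair $(j,k)$. Use the second for the pairs $(j,j_1)$ and $(k,k_1)$, to bound $|P_j(W)|$ and $|P_k(W)|$. It suffices to choose $\theta$ with $4e^s\Gamma\Gamma'^2\theta\le\vartheta$.
\end{proof}

\section{The case of bounded partial sums}

The estimates of Section 4 say nothing once the blocks are bounded. The next lemma isolates the part of $\Omega$ on which this can happen.

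\begin{lem}\label{lem.cob}
There are a $\tau$-invariant event $E$ and a complex random variable $G$, vanishing outside $E$, such that the following hold with $G_j:=G\circ\tau^j$.
\begin{enumerate}
\item[(i)] Almost surely on $E$, $S_{j,l}(Z)=G_j-Z^lG_{j+l}$ for all $j$ and $l$.
\item[(ii)] For every $M$, $\ \frac1L\sum_{l=1}^L\Pp\big(E^c\cap\{|S_{0,l}(Z)|\le M\}\big)\to0$ as $L\to+\infty$.
\item[(iii)] $\Pp(G\notin\R)\ge\Pp(E)/3$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $V\varphi(\omega,y):=\varphi(\tau\omega,\bar Zy-c_1)$ is unitary on $L^2(\Omega\times\C)$. For $\varphi(\omega,y)=e^{-|y|^2}$ we have $V^l\varphi=e^{-|y-S_{0,l}(Z)|^2}$. By the mean ergodic theorem, the Ces\`aro means of $V^l\varphi$ converge to a $V$-invariant function $\bar\varphi$. The event $E:=\{\bar\varphi(\omega,\cdot)\neq0\text{ in }L^2(\C)\}$ is invariant. The quantities
\[
\langle V^l\varphi,\mathbf 1_{E^c}\varphi\rangle=\tfrac\pi2\,\E\big[\mathbf 1_{E^c}\,e^{-|S_{0,l}(Z)|^2/2}\big]
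\]
tend to $\langle\bar\varphi,\mathbf 1_{E^c}\varphi\rangle=0$ in the Ces\`aro sense, which proves (ii).

Define the center of a probability measure $\mu$ on $\C$ as the unique minimizer of the strictly convex and coercive function $y\mapsto\int\big(\sqrt{1+|y-x|^2}-\sqrt{1+|x|^2}\big)\mu(dx)$. The center is equivariant under the isometries of the plane. On $E$, let $G$ be the center of the probability measure proportional to $\bar\varphi(\omega,y)^2dy$. The invariance of $\bar\varphi$ gives $c_1=\bar ZG_0-G_1$, and (i) follows by iteration.

For (iii), we first check that $G_0\ne0$ almost surely on $E$. At almost every point of $E\cap\{G_0=0\}$, Poincar\'e recurrence gives $G_j=0$ for infinitely many positive and infinitely many negative $j$. By (i), the polynomial $S_{j,l}$ between any two such indices vanishes at $Z$. Since $Z$ is independent of the coefficients and has no atom, these polynomials are almost surely zero, which \eqref{eq.hyp} excludes.

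Next, suppose that $\omega\in E$ and that $G_{-1},G_0,G_1$ are all real. From $c_0=\bar ZG_{-1}-G_0$ and $c_1=\bar ZG_0-G_1$ we get
\[
b_0=G_{-1}\sin U,\qquad b_1=G_0\sin U,\qquad a_0\sin U=b_0\cos U-b_1 .
\]
By independence, the last relation almost surely forces $a_0=b_0=b_1=0$, hence $G_0=0$. So almost surely on $E$ one of $G_{-1},G_0,G_1$ is not real, and (iii) follows.
\end{proof}

\begin{lem}\label{lem.cobzeros}
For every $\gamma>0$, as $n$ goes to infinity,
\[
\Pp\big(|G_n|>|\Re G_0|+\gamma\big)\le C\delta_n+o(1).
\]
In particular, if $\Pp(E)>0$, then $\liminf_n\delta_n>0$.
\end{lem}

\begin{proof}
Let $u$ be uniform on $[0,2\pi]$ and independent of $\omega$. By the continuity of translations in measure, replacing $U$ by $U+u/n$ changes $\mathbf 1_E$ and $G_0$ by amounts that tend to $0$ in probability. The same holds for $G_n$, because $\tau^n$ preserves $\Pp$ and commutes with these translations. By Lemma \ref{lem.cob} (i),
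\[
\mathbf 1_E\,\Big(f_n(U+u/n)-\Re\big(G_0-e^{iu}Z^nG_n\big)\Big)\longrightarrow0\quad\text{in probability}.
\]
The event in the statement is contained in $E$. On this event, the function $u\mapsto\Re(G_0-e^{iu}Z^nG_n)$ exceeds $\gamma/2$ on one interval and is below $-\gamma/2$ on another. Their lengths are bounded from below in terms of $\gamma$ and an upper bound for $|G_n|$, whose law does not depend on $n$. Up to an event of probability $o(1)$, the polynomial $f_n$ therefore changes sign in $[U,U+2\pi/n]$. The expected number of sign changes in this interval is at most $C\delta_n$, which proves the inequality.

If $\Pp(E)>0$, then by Lemma \ref{lem.cob} (iii) the number $\alpha:=\E[\arctan|G_n|-\arctan|\Re G_0|]$ is positive, and it does not depend on $n$. Since $\alpha\le\gamma+\frac\pi2\Pp(|G_n|>|\Re G_0|+\gamma)$, the choice $\gamma=\alpha/2$ gives the second claim.
\end{proof}

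\section{Lower bounds for the expected number of real zeros}

We can now prove the bound that is valid for every large degree.

\begin{thm}\label{thm.all}
There is $\kappa>0$, depending only on $q$ and $|I|$, such that for every stationary sequence satisfying \eqref{eq.hyp},
\[
\liminf_{n\to+\infty}\ \frac{\log n}{n\log\log n}\ \E[N_n(I)]\ge\kappa .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem.cobzeros} we may assume that $\Pp(E)=0$. Write $\Lambda_n:=\log n/\log\log n$, and suppose that $\delta_n\le\kappa/\Lambda_n$ for infinitely many $n$. We consider only these degrees. Fix a small $\eta$, take any $\ell\in[\eta^2n,\eta n]$, and set $m:=\lceil\Lambda_n/(q\eta)\rceil$. If $\kappa$ is small enough in terms of $\eta$, then by \eqref{eq.ptame} the hypothesis of Lemma \ref{lem.max} holds on an event $\Omega_0$ of probability at least $1-\eta$.

Let $\theta_0:=\min\big(\eta,(8\Gamma)^{-2},e^{-2s/\eta}\big)$, and let $\theta\le\theta_0$ satisfy $\delta_n\le\theta^5/\Gamma$. Set $M_\theta:=4\Gamma\theta^{-4/q}$ and let $T\ge M_\theta$. Consider the random set
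\[
\mathcal K:=\big\{1\le k\le m:\ M_\theta\le X_k\le T\ \text{ and }\ X_k\le\Gamma(\theta p_{k-1}+\theta^{-4/q})\big\}.
\]
On $\Omega_0$, for any $j<k$ in $\mathcal K$, Lemma \ref{lem.max} gives $X_k\le2\Gamma\theta(e^{s(k-j)}X_j+X_k)+X_k/4$. As $2\Gamma\theta\le\sqrt\theta/4$, this implies
\[
X_k\le\sqrt\theta\,e^{s(k-j)}X_j .
\]
Multiplying these inequalities over the consecutive elements of $\mathcal K$, we get on $\Omega_0$
\[
(|\mathcal K|-1)\,\tfrac12\log(1/\theta)\le sm+\log T .
\]
On the other hand, $\E|\mathcal K|\ge m\big(\Pp(M_\theta\le X_0\le T)-C\eta\big)$ by Lemma \ref{lem.step} and stationarity. Since $2s/\log(1/\theta)\le\eta$, we conclude that
\begin{equation}\label{eq.count}
\Pp(M_\theta\le X_0\le T)\le C\eta+\frac1m+\frac{2\log T}{m\log(1/\theta)} .
\end{equation}

We apply \eqref{eq.count} twice. With $\theta=\theta_1:=(\log n)^{-1/10}$ and $T=n^{2/q}$, its last term is $40\Lambda_n/(qm)\le40\eta$. With $\theta=\theta_0$ and $T=M_{\theta_1}$, its last term is $O(\log\log n/m)=o(1)$. Moreover $\Pp(X_0>n^{2/q})\le(n+1)/n^2$ by Markov's inequality. Hence $\Pp(X_0\ge M_{\theta_0})\le C\eta$ for large $n$, uniformly in $\ell$.

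With probability at least $1-C\eta$, the point $W$ is $n$-regular for $Q_0$, and then $|S_{0,\ell}(Z)|\le e^{s+s^2}X_0$. Choosing $\eta$ small in terms of $q$ and $|I|$, we obtain a number $M$, independent of $n$, such that
\[
\Pp\big(|S_{0,\ell}(Z)|\le M\big)\ge1/2\qquad\text{for all }\ell\in[\eta^2n,\eta n].
\]
As $\Pp(E)=0$, this contradicts Lemma \ref{lem.cob} (ii). Thus $\delta_n>\kappa/\Lambda_n$ for all large $n$, and the term $\log n/n$ in $\delta_n$ is negligible.
\end{proof}

To obtain linear growth, we show that each scale with few zeros consumes a large part of a monotone quantity whose total growth is logarithmic. For $x\ge0$ and $y\in\C$, let $\varphi_x(y)\in L^2(\C)$ be the normalized Gaussian centered at $y$ such that
\[
\langle\varphi_x(y),\varphi_x(y')\rangle=\exp\big(-e^{-2x}|y-y'|^2\big).
\]
For a finite interval $B\subset\Z$, set $\mu_B(x):=|B|^{-1}\sum_{j\in B}\varphi_x(Y_j)$. By stationarity, the number
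\[
e_\nu:=\E\int_0^{+\infty}\big(1-\|\mu_B(x)\|^2\big)\,dx,\qquad|B|=2^\nu,
\]
does not depend on the position of $B$.

\begin{lem}\label{lem.energy}
We have $0\le e_\nu\le C(\nu+1)$. If an interval $B^*$ of length $2^\nu$ is cut into intervals $B$ of length $2^{\nu'}$, then
\[
e_\nu-e_{\nu'}=\E\int_0^{+\infty}2^{\nu'-\nu}\sum_{B}\|\mu_B(x)-\mu_{B^*}(x)\|^2\,dx\ \ge0 .
\]
\end{lem}

\begin{proof}
The identity holds because $\mu_{B^*}$ is the mean of the vectors $\mu_B$. For the upper bound, $\int_0^\infty(1-\exp(-e^{-2x}d^2))\,dx\le\log^+d+1/2$, and $\E\log^+\Delta(j,k)\le q^{-1}\log(1+|j-k|)$ by Jensen's inequality.
\end{proof}

We also use the following form of S\'ark\"ozy's finite addition theorem \cite{Sar}. \emph{For each $\alpha>0$ there is $r_0$ such that, if $N$ is large and $\mathcal N\subset\{1,\dots,N\}$ has at least $\alpha N$ elements, then for some $r,d\le r_0$ the $r$-fold sumset $\mathcal N+\dots+\mathcal N$ contains $N$ consecutive multiples of $d$.}

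\begin{thm}\label{thm.most}
For every $\beta>0$ there is $\kappa_\beta>0$, depending only on $\beta$, $q$ and $|I|$, such that for every stationary sequence satisfying \eqref{eq.hyp},
\[
\limsup_{N\to+\infty}\ \frac1{\log N}\sum_{\substack{n\le N\\ \E[N_n(I)]<\kappa_\beta n}}\frac1n\ \le\ \beta .
\]
\end{thm}

\begin{proof}
Suppose that $\mathcal B:=\{n:\delta_n\le\kappa\}$ has upper logarithmic density greater than $\beta$. We derive a contradiction when $\kappa$ is small enough in terms of $\beta$, $q$ and $|I|$. The theorem then holds with $\kappa_\beta=\kappa/2$. Below, $C_\beta$ denotes constants that may also depend on $\beta$.

\medskip\noindent\emph{Step 1: choice of the scales.}
For infinitely many $K$, at least $\beta K/4$ of the integers $\nu\le K$ satisfy $|\mathcal B\cap\,]2^{\nu-1},2^\nu]|\ge\beta2^\nu/8$. By Lemma \ref{lem.energy}, $\sum_{h\le\nu\le K}(e_{\nu+h}-e_{\nu-h})\le ChK$ for $1\le h\le K$. By Markov's inequality and a union bound over $h$, all but $\beta K/8$ of the integers $\nu\le K$ therefore satisfy
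\begin{equation}\label{eq.slow}
e_{\nu+h}-e_{\nu-h}\le C_\beta h^3\qquad\text{for }1\le h\le\nu .
\end{equation}
So there are infinitely many $N=2^\nu$ for which \eqref{eq.slow} holds and $\mathcal N:=\mathcal B\cap\,]N/2,N]$ has at least $\beta N/8$ elements. For these $N$, S\'ark\"ozy's theorem provides $r,d\le r_0=r_0(\beta)$ and a set $\mathcal A$ of $N$ consecutive multiples of $d$, each of which is a sum of $r$ elements of $\mathcal N$. We let $N$ go to infinity along a subsequence on which $d$ is constant.

\medskip\noindent\emph{Step 2: the case $\Pp(E)\ge1/2$.}
Let $\gamma>0$. Applying Lemma \ref{lem.cobzeros} $r$ times, with stationarity, we get uniformly in $l\in\mathcal A$
\[
\Pp\big(|G_l|>|\Re G_0|+r_0\gamma\big)\le Cr_0\kappa+o(1).
\]
Take $l$ uniform in $\mathcal A$. By the mean ergodic theorem, $(G_0,G_l)$ converges in law to $(G_0,G^*)$, where $G_0$ and $G^*$ are conditionally i.i.d.\ given the $\tau^d$-invariant $\sigma$-field. Letting $N\to+\infty$ and then $\gamma\to0$ gives $\Pp(|G^*|>|\Re G_0|)\le Cr_0\kappa$. On the other hand, by symmetry, Jensen's inequality and Lemma \ref{lem.cob} (iii),
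\[
\Pp\big(|G^*|>|\Re G_0|\big)\ge\Pp\big(G_0,G^*\notin\R,\ |G^*|\ge|G_0|\big)\ge\tfrac12\Pp(G\notin\R)^2\ge\tfrac1{72}.
\]
This is impossible for small $\kappa$.

\medskip\noindent\emph{Step 3: the case $\Pp(E)<1/2$.}
We will choose $\eta$ small in terms of $\beta$, then $\vartheta$ small in terms of $\beta$ and $\eta$, and finally $\kappa$ smaller than the $\delta$ of Lemma \ref{lem.pair}. Let $L$ be the power of $2$ in $]\eta N/4,\eta N/2]$, and call \emph{cells} the intervals $[aL,(a+1)L[$ of $\Z$. The set $\mathcal A+\{0,\dots,d-1\}$ is an interval of at least $N$ integers. So, with $J:=[0,N/4[$, it contains $J'-J$ for some translate $J'$ of $J$ by a multiple of $N/4$. Both $J$ and $J'$ lie in an interval $B^*=[0,2^{h_0}N[$, where $h_0$ depends only on $\beta$.

We introduce random indices, independent of $\omega$. Let $j$ be uniform in $J$, and let $j_1$ be uniform in the cell of $j$. Independently, let $j'$ be uniform in $J'$, and let $k'$ be uniform in the cell of $j'$. Set $k:=j+k'-j'$, and let $k_1$ be uniform in the cell of $k$. Given $(j',k')$, the law of $(k,k_1)$ is within $2\eta$ of the law of $(j,j_1)$ in total variation. With probability at least $1-C\eta$, the distances $|j-k|$, $|j-j_1|$ and $|k-k_1|$ lie in $[\eta^2n,\eta n]$ for all $n\in\mathcal N$.

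Write $j'-j=k'-k=n_1+\dots+n_r+v$, with $n_1,\dots,n_r\in\mathcal N$ and $0\le v<r_0$. Given the indices, apply Lemma \ref{lem.pair} $r$ times: first with $j_1$ and $k_1$, and then with each index of the current pair serving as the partner of the other. The last shift by $v$ changes $\Delta$ by at most the sum of the moduli of $2r_0$ coefficients. We obtain $M\ge1$, independent of $N$, such that with probability at least $1-C_\beta\eta$,
\begin{equation}\label{eq.drop}
\Delta(j',k')\le\vartheta\max\big(\Delta(j,j_1),\Delta(k,k_1)\big)+M .
\end{equation}

Let $\Pp_\omega$ and $\E_\omega$ refer to the indices, $\omega$ being fixed. Call $\omega$ \emph{good} if \eqref{eq.drop} fails with $\Pp_\omega$-probability at most $\sqrt\eta$. This event has probability at least $1-C_\beta\sqrt\eta$. Let $\lambda=\lambda(\omega)$ be the smallest number such that $\Pp_\omega(\Delta(j,j_1)\le\lambda)\ge3/4$. Given $\omega$ and $(j',k')$, the maximum in \eqref{eq.drop} is at most $\lambda$ with probability at least $1/2-2\eta\ge1/3$. Hence, for good $\omega$,
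\begin{equation}\label{eq.quant}
\Pp_\omega\big(\Delta(j',k')\le\vartheta\lambda+M\big)\ge1-3\sqrt\eta .
\end{equation}

Now consider
\[
g(x):=\E_\omega\exp\big(-e^{-2x}\Delta(j,j_1)^2\big),\qquad g_*(x):=\E_\omega\exp\big(-e^{-2x}\Delta(j',k')^2\big).
\]
These are the means of $\|\mu_B(x)\|^2$ over the cells $B$ of $J$ and of $J'$ respectively. We have $\big|\|\mu_B\|^2-\|\mu_{B^*}\|^2\big|\le2\|\mu_B-\mu_{B^*}\|$, and $J$, $J'$ each contain a proportion $2^{-h_0-2}$ of the cells of $B^*$. So Lemma \ref{lem.energy} and \eqref{eq.slow} give
\begin{equation}\label{eq.gg}
\E\int_0^{+\infty}(g-g_*)^2\,dx\le C_{\beta,\eta},
\end{equation}
with a constant that does not depend on $\vartheta$ or $N$.

Suppose that $\omega$ is good and that $\vartheta\lambda\ge M$. For $20\vartheta\lambda\le e^x\le\lambda/2$, the bound \eqref{eq.quant} gives $g_*(x)\ge(1-3\sqrt\eta)e^{-1/100}\ge0.9$. Since $\Pp_\omega(\Delta(j,j_1)\ge\lambda)\ge1/4$, we also have $g(x)\le3/4+e^{-4}/4\le0.8$. The integral in \eqref{eq.gg} is then at least $10^{-2}\log(1/(40\vartheta))$. For $\vartheta$ small enough, this has probability at most $\sqrt\eta$. For the other good $\omega$ we have $\vartheta\lambda<M$, so \eqref{eq.quant} yields
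\[
\Pp\big(\Delta(j',k')\le2M\big)\ge1-C_\beta\sqrt\eta\ge3/4 .
\]
But $|j'-k'|$ takes each value in $[0,L[$ with probability at most $2/L$. By Lemma \ref{lem.cob} (ii), the left-hand side is thus at most $\Pp(E)+o(1)$, and $\Pp(E)<1/2$. This is the desired contradiction.
\end{proof}

\begin{rem}
Since $N_n(I)\le2n$, Theorem \ref{thm.most} gives the exact order of growth for most degrees. It also shows that $\limsup_n\E[N_n(I)]/n$ is bounded from below by one and the same positive constant for all nonzero integrable stationary sequences.
\end{rem}

\section{Optimality}

We finally show that Theorem \ref{thm.all} cannot be improved. At each of a sparse sequence of scales, we add to the coefficients a periodic pattern whose amplitude decays geometrically and is then reset.

\begin{thm}\label{thm.sharp}
There is a stationary ergodic sequence $(a_k)$ with values in $[1,2]$ such that, for infinitely many $n$, the expected number of zeros of $\sum_{k=1}^na_k\cos(kt)$ in a period, counted with multiplicity, is at most $Cn\log\log n/\log n$. Here $C$ is an absolute constant.
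\end{thm}

\begin{proof}
We build periodic functions $u_\nu$ on $\Z$ with periods $T_\nu$, starting from $u_0=3/2$ and $T_0=1$. Given $T:=T_{\nu-1}$, let $p$ be a large multiple of $T$, and set
\[
\varepsilon:=\frac1{4T},\qquad n:=p^4,\qquad r:=(\log n)^{-2/n},\qquad m:=\Big\lfloor\frac{\log p}{8\log\log n}\Big\rfloor,\qquad T_\nu:=mn .
\]
Note that $r^{mn}\ge p^{-1/4}$. For a $p$-periodic sequence of signs $(\sigma_k)$ to be chosen, let $u_\nu$ be the $T_\nu$-periodic function such that $u_\nu(k)=\varepsilon\sigma_kr^k$ for $1\le k\le mn$. Let $(j_\nu)$ be Haar distributed in the odometer $\varprojlim\Z/T_\nu\Z$, and set
\[
a_k:=\sum_{\nu\ge0}u_\nu(k+j_\nu).
\]
This sequence is stationary and ergodic, as a factor of the odometer. It takes values in $[1,2]$ because $\sum_{\nu\ge1}1/(4T_{\nu-1})\le1/2$.

Fix $\nu$ and the corresponding degree $n$, and write $z=e^{it}$. With probability at least $1-1/m$, the residue $j:=j_\nu$ lies in $[0,(m-1)n]$. The contribution of $u_\nu$ to $\sum_{k=1}^na_kz^k$ is then
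\[
A_j(z)\,(1-r^nz^n),\qquad\text{where}\quad A_j(z):=\varepsilon r^j\,\frac{\sum_{k=1}^p\sigma_{j+k}(rz)^k}{1-(rz)^p}.
\]
The earlier terms form a $T$-periodic sequence bounded by $2$, and contribute at most $4T/|1-z^T|$. The later terms contribute at most $n/(2T_\nu)\le1$. Hence every real zero of $f_n$ belongs to
\[
\mathcal Z_j:=\big\{|1-z^T|\le1/\log n\big\}\cup\big\{|\Re A_j|\le2r^n|A_j|\big\}\cup\big\{|\Re A_j|\le10T\log n\big\}.
\]
Each of these sets is defined by the sign of a trigonometric polynomial of degree $O(p)$, so $\mathcal Z_j$ is a union of at most $Cp$ arcs.

To choose the signs, take $\sigma_1,\dots,\sigma_p$ independent and uniform. Fix $t$ with $|\sin t|\ge1/\log n$, and set $\alpha:=\varepsilon r^j\sqrt p/|1-(rz)^p|\ge\varepsilon p^{1/4}/2$. For some phase $\phi$,
\[
\frac{\Re A_j}{\alpha}=\frac1{\sqrt p}\sum_{k=1}^p\sigma_{j+k}\,r^k\cos(kt+\phi),
\]
and this sum has variance at least $1/4$ for large $p$. By the Berry--Esseen theorem, $|\Re A_j|\le2\alpha/\log n$ with probability at most $C/\log n$. By Chebyshev's inequality, $|A_j|\ge\alpha\log n$ with probability at most $(\log n)^{-2}$. Outside these two events, and for large $p$, the point $t$ lies in neither of the last two sets defining $\mathcal Z_j$. So the expected length of $\mathcal Z_j$ is at most $C/\log n$. We fix signs for which the average of these lengths over $j\in[0,(m-1)n]$ is at most $C/\log n$.

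The Erd\H os--Tur\'an theorem \cite{ET} states that the number of roots of $\sum_{k=0}^dx_kz^k$ with argument in an arc of length $\gamma$ differs from $d\gamma/(2\pi)$ by at most $16\big(d\log(\sum|x_k|/\sqrt{|x_0x_d|})\big)^{1/2}$. Apply it to $z^nf_n$, whose extreme coefficients are at least $1/2$, on each arc of $\mathcal Z_j$. This shows that $f_n$ has at most $n|\mathcal Z_j|/\pi+Cp\sqrt{n\log n}$ real zeros in a period. For the other values of $j_\nu$, it has at most $2n$. The expected number of zeros is therefore at most
\[
\frac{2n}{m}+\frac{Cn}{\log n}+Cn^{3/4}\sqrt{\log n}\ \le\ C\,\frac{n\log\log n}{\log n}.\qedhere
\]
\end{proof}

\end{document}
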